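\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\FR}{\operatorname{FillRad}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}

\newtheorem{point}{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}

\title{Figure eights and isosystolic inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gromov's isosystolic inequality yields a short closed geodesic on every essential Riemannian
manifold, but says nothing about simply connected ones. We show that it is the first of a
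sequence of inequalities, one for each stage of the Postnikov tower. If the fundamental class of
a closed Riemannian $n$-manifold survives in the $q$-th stage, then the manifold carries a
stationary geodesic flower with at most $q$ petals whose length is at most a constant, depending
only on $q$, times the filling radius. In particular, every Riemannian metric on a complex
projective space, or on any closed symplectic manifold, has a closed geodesic or a stationary
figure eight of length at most $6n \vol^{1/n}$. Four petals suffice for all quaternionic
projective spaces, and eight for the Cayley plane.
\end{abstract}

\maketitle

\begin{flushright}
\begin{small}
\parbox{3.8in}{\it Il n'y a plus des probl\`emes r\'esolus et d'autres qui ne le sont pas, il y
a seulement des probl\`emes plus ou moins r\'esolus.}\\
--- Henri Poincar\'e
\end{small}
\end{flushright}

\section{Introduction}

This paper has two aims. The first is to prove isosystolic inequalities that hold for all
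Riemannian metrics on the complex and quaternionic projective spaces. The second is to identify
a topological invariant that controls how far from a closed geodesic the short object must be
allowed to be. Both come from the following problem, in which $\ell_1$ is the length of a
shortest closed geodesic.

\medskip
\noindent
{\bf Global isosystolic inequality for projective spaces.} Let $M$ be a projective space
$\K P^m$ of real dimension $n$. Is there a constant $c>0$ such that
$$
\vol(M,g) \geq c\, \ell_1(M,g)^n
$$
for every Riemannian metric $g$?
\medskip

Near the canonical metric a sharp answer is known. J.C.~\'Alvarez Paiva and
F.~Balacheff~\cite{APB} used contact geometry to show that $\ell_1$ has a strict local maximum
along every volume-preserving deformation that is not trivial to all orders, and
A.~Abbondandolo and G.~Benedetti~\cite{AB} proved local optimality in a whole neighborhood of
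any Zoll contact form. Contact geometry alone cannot give a global inequality, since there are
contact forms of unit volume without short periodic orbits~\cite{ABHS,Saglam}.

The answer is yes for $\R P^m$, by M.~Gromov's theorem on essential manifolds~\cite{Gromov}, and
for $\C P^1$, by a theorem of C.~Croke~\cite{Croke}. For general manifolds the question goes back
to Gromov (\cite{Gromov}, p.~135), and the curvature-free results replace closed geodesics by
{\it stationary nets}: graphs with geodesic edges that are in equilibrium at every vertex.
A.~Nabutovsky and R.~Rotman~\cite{NR} bounded, in terms of the volume, the length of a net with
at most $(n+2)!/2$ edges. Rotman reduced this number to $(n+1)(n+2)/2$ in~\cite{Rotman-nets}.
In~\cite{Rotman-flowers} she obtained a {\it flower}, that is, a net with a single vertex, with
at most $3^{(n+1)^2}$ petals. For manifolds with locally convex ends, I.~Beach~\cite{Beach} has
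recently found short flowers with at most $(n+1)(n+2)/2$ petals.

In all these volume bounds the complexity of the net grows with the dimension. A stationary
flower with one petal is a closed geodesic, and the next simplest is a {\it figure eight}: two
geodesic loops at the same point whose four outgoing unit tangent vectors add up to zero. We
show that for a large class of manifolds, of all dimensions, nothing more complicated is needed.

\begin{theorem}\label{eight}
Let $M$ be a closed $n$-manifold on which some cup product of classes of degree at most two,
with coefficients in a field, is a nonzero class of degree $n$. Every Riemannian metric on $M$
has a closed geodesic or a stationary figure eight of length at most
$$
12 \FR(M) \leq 6n \vol(M)^{1/n} .
$$
\end{theorem}

The theorem applies to $\C P^m$, to all closed symplectic manifolds, and to all closed
four-manifolds with $H^2(M;\Z_2) \neq 0$. The metric need not be compatible with any complex or
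symplectic structure. On a surface a stationary figure eight is a union of closed geodesics, so
for $n=2$ we recover an inequality of Croke's type. The closest earlier result in higher
dimensions is Theorem~1 of~\cite{NR}, which finds a closed geodesic or a figure eight of length
at most four times the {\it diameter} on simply connected manifolds with $\pi_2 \neq 0$.

Gromov's theorem and Theorem~\ref{eight} are the first two cases of one statement.

\begin{definition}
A closed manifold is {\it $q$-essential\/} if its fundamental class has nonzero image in the
homology of its $q$-th Postnikov stage.
\end{definition}

The $1$-essential manifolds are the essential manifolds of~\cite{Gromov}. We write $\ell_q(M)$
for the least length of a stationary flower with at most $q$ petals, and $\nu_q(M)$ for the
infimum of the lengths of stationary nets with first Betti number at most $q$.

\begin{theorem}\label{general}
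Every closed $q$-essential Riemannian manifold satisfies
$$
\nu_q(M) \leq (4q+2) \FR(M) \quad \text{and} \quad \ell_q(M) \leq C_q \FR(M),
$$
where $C_1 = 6$, $C_2 = 12$, and $C_q = (4q+2)(2q)^{q+2}$ for $q \geq 3$.
\end{theorem}

Every closed $n$-manifold is $n$-essential, so $n$ petals always suffice. For projective spaces
the number of petals is the dimension of the ground algebra.

\begin{theorem}\label{projective}
Let $M$ be a real, complex, or quaternionic projective space, or the Cayley plane. Let $n$ be its
dimension and let $d = 1$, $2$, $4$, or $8$, respectively. Every Riemannian metric $g$ on $M$
satisfies
$$
\vol(M,g) \geq \Big(\frac{2}{n\, C_d}\Big)^{\! n} \ell_d(M,g)^n .
$$
Moreover, $\ell_d(M,g) = \ell_1(M,g)$ for all $g$ in a $C^\infty$ neighborhood of the canonical
metric.
\end{theorem}

Thus the functional $\vol/\ell_d^n$ agrees with the systolic volume near the canonical metric,
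where the local theory applies, and is bounded away from zero on the whole space of metrics.

These results fall short of solving the problem stated above. When $q \geq 2$ and $n \geq 3$, we
do not prove that the short flower can be taken to be a closed geodesic. Nor do we determine any
optimal constant in terms of the volume.

\medskip
\noindent {\bf Plan of the paper.} Section~\ref{setup} gives the definitions, states the main
theorem for arbitrary homology classes, and deduces the results above. Section~\ref{short} shows
that short graphs can be contracted in families when there are no short stationary nets.
Section~\ref{posets} contains the combinatorial fact that keeps the nets simple, and
Section~\ref{proof} combines the two. The constant $12$ is obtained in Section~\ref{eights}.

\medskip
\noindent {\bf Origin of the ideas.} The strategy of extending a map over a filling is
Gromov's (\cite{Gromov}, Lemma~1.2.B). Its combination with the shortening of graphs is due to
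Nabutovsky and Rotman~\cite{NR}, and Lemma~\ref{deformation} is a variant of their Lemma~3. The
use of pairs of loops on the two-sphere goes back to~\cite{Croke,Calabi-Cao,Sabourau}. What we add
is the Postnikov stage as the target of the extension, together with a way to fill simplices that
uses only subgraphs of small first Betti number.

\section{Systolic geometry from the viewpoint of nets}\label{setup}

\subsection{Basic definitions}
Throughout, $M$ is a closed connected Riemannian manifold of dimension $n \geq 2$, and $q \geq 1$
is an integer. A {\it graph\/} is a nonempty, finite, connected cell complex of dimension at most
one. Loops and multiple edges are allowed, and subgraphs are always nonempty and connected. The
{\it rank\/} of a graph is its first Betti number, and a {\it rose\/} is a graph with one vertex.

\begin{definition}
Let $G$ be a graph with at least one edge. A map $f : G \to M$ is a {\it stationary net\/} if it
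takes each edge to a nonconstant geodesic and, at each vertex, the unit tangent vectors of the
edge-ends issuing from it add up to zero. Its {\it length\/} is the sum of the lengths of its
edges. If $G$ is a rose, $f$ is a {\it stationary flower\/} and its edges are its {\it petals}.
\end{definition}

A stationary net has no vertex of valence one, and its vertices of valence two are smooth points.
Hence $\nu_1 = \ell_1$ and $\nu_q \leq \ell_q \leq \ell_1$. Every petal has length at least
$2\inj(M)$, so by compactness the infimum defining $\ell_q$ is attained.

The {\it $q$-th Postnikov stage\/} $P_q$ of $M$ is obtained by attaching cells of dimension at
least $q+2$ to $M$ so as to kill the groups $\pi_j$ for all $j > q$. We denote the inclusion by
$\kappa : M \to P_q$. The fundamental class $[M]$ has coefficients in $\Z$ if $M$ is orientable
and in $\Z_2$ otherwise.

Embed $M$ isometrically in $L^\infty(M)$ by sending each point to its distance function. The
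{\it filling radius\/} $\FR(z)$ of a homology class $z$ of $M$ is the infimum of the numbers $r$
such that $z$ vanishes in the open $r$-neighborhood of $M$. By definition, $\FR(M) = \FR([M])$.
We use the following form of Gromov's filling inequality.

\begin{theorem}[Nabutovsky~\cite{Nabutovsky}, Theorem~1.2]\label{filling}
Every closed Riemannian $n$-manifold satisfies $\FR(M) \leq \frac{n}{2} \vol(M)^{1/n}$.
\end{theorem}

\subsection{Main result}

\begin{theorem}\label{main}
Let $z$ be a homology class of $M$, of any degree and with any coefficients, such that
$\kappa_* z \neq 0$ in the homology of $P_q$. Then
\begin{enumerate}
\item $\nu_q(M) \leq (4q+2) \FR(z)$;
\item $\ell_q(M) \leq (4q+2)(2q)^{q+2} \FR(z)$;
\item if $q = 2$, then $\ell_2(M) \leq 12 \FR(z)$.
\end{enumerate}
\end{theorem}

\subsection{Applications of Theorem~\ref{main}}
Theorem~\ref{general} is the case $z = [M]$. To apply it we need examples.

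\begin{proposition}\label{examples}
Let $M$ be a closed $n$-manifold.
\begin{enumerate}
\item If some product of classes of degree at most $q$, with coefficients in a field, is a
nonzero class of degree $n$, then $M$ is $q$-essential.
\item $M$ is $n$-essential. It is $(n-1)$-essential unless it is a homotopy sphere.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $\kappa^*$ is an isomorphism in degrees at most $q$. The product in (1) is therefore
pulled back from $P_q$, and it does not vanish on $[M]$.

For (2), attaching cells of dimension at least $n+2$ does not change $H_n$. The kernel of
$H_n(M) \to H_n(P_{n-1})$ is generated by the classes of maps $S^n \to M$. If $M$ is not
orientable, these maps lift to the orientation cover and have degree zero modulo two. If $M$ is
orientable, their degrees form a subgroup of $\Z$. If that subgroup contains $1$, then $M$ is
simply connected and has the homology of $S^n$.
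\end{proof}

\begin{proof}[Proof of Theorems~\ref{eight} and~\ref{projective}]
Theorem~\ref{eight} follows from Proposition~\ref{examples}(1) and Theorems~\ref{general}
and~\ref{filling}. So does the inequality in Theorem~\ref{projective}, because $H^*(M;\Z_2)$ is
generated by a class of degree $d$.

A flower with two or more petals has length at least $4\inj(M)$, so $\ell_d = \ell_1$ whenever
$\ell_1 < 4\inj(M)$. The canonical metric satisfies $\ell_1 = 2\inj(M)$. The injectivity radius
is lower semi-continuous in the $C^2$ topology, and $\ell_1$ is continuous at the canonical metric
by the Lipschitz continuity proved in~\cite{APB}. The strict inequality therefore persists nearby.
\end{proof}

In the same way, Proposition~\ref{examples}(2) shows that every closed Riemannian three-manifold
other than a homotopy sphere has a closed geodesic or a stationary figure eight of length at most
$18\vol(M)^{1/3}$.

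\section{Spaces of short graphs}\label{short}

For a graph $G$, let $\Lambda(G)$ be the space of continuous maps $G \to M$ that are of class
$H^1$ on each edge. Let $\Lambda^{<L}(G)$ be the subset of maps of length less than $L$. We
identify $M$ with the set of constant maps. A {\it family\/} is a continuous map from a compact
space to $\Lambda(G)$. It {\it contracts below $L$} if it can be deformed within
$\Lambda^{<L}(G)$ to a family of constant maps, with its constant members staying fixed.

Fix an isometric embedding of $M$ in a Euclidean space. Let $\pi$ be the nearest-point projection
onto $M$, defined on a tubular neighborhood so thin that $\|d\pi\| \leq 2$.

\begin{lemma}\label{deformation}
Suppose that $G$ has rank at most $q$ and $L \leq \nu_q(M)$, or that $G$ is a rose with at most
$q$ edges and $L \leq \ell_q(M)$. Then every family in $\Lambda^{<L}(G)$ contracts below $L$.
\end{lemma}

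\begin{proof}
Let $o$ be a vertex of $G$. If $\eta < L/2$ is small enough, the formula
$\pi((1-t)f + t f(o))$ contracts all maps $f$ of length at most $\eta$ through maps of length at
most $2\eta$. So it suffices to shorten the family to length $\eta$.

Let $L' < L$ bound the lengths in the family, and put $\rho = \inj(M)/2$. Subdivide each edge of
$G$ into $N$ segments. Choose $N$ so large that $L'/N \leq \rho/2$ and that every member of the
family takes every segment to an arc of length at most $\rho/2$. The usual homotopy, which does
not increase length, replaces these arcs by minimizing geodesics. If $V$ is the vertex set of the
subdivision, the family now lies in the compact set
$$
X = \{ x \in M^V : d(x_u,x_v) \leq \rho \text{ for each segment } uv, \ \lambda(x) \leq L' \},
$$
where $\lambda(x) = \sum_{uv} d(x_u,x_v)$ is the length.

We use two deformations. The first is {\it respacing}: along each edge of $G$, slide the $N-1$
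interior nodes, linearly in arc length, to equally spaced positions on the broken geodesic. This
is continuous in $x$, stays in $X$, and does not increase $\lambda$. At the end all segments have
length at most $\rho/2$.

The second is a flow. Given $x \in X$, call a segment {\it collapsed\/} if its ends have the same
image. A {\it cluster\/} is a connected component of the union of $V$ and the collapsed segments.
A cluster $C$ is mapped to a single point $y$. Its {\it force\/} $F_C \in T_yM$ is the sum of the
unit vectors pointing along the non-collapsed segments that have an end in $C$.

\begin{claim}
If $\lambda(x) > 0$, some cluster has nonzero force.
\end{claim}

Otherwise, shrinking each cluster to a vertex gives a stationary net of length $\lambda(x) < L$.
Its rank is at most that of $G$, which contradicts $L \leq \nu_q(M)$. If $G$ is a rose, all
vertices of this net except the image of $o$ have valence two and can be erased. The result is a
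stationary flower with at most $q$ petals, which contradicts $L \leq \ell_q(M)$. This proves the
claim.

Let $C$ be such a cluster, and let $Z$ be a smooth vector field on $M$ with $Z(y) = F_C$. Let
$W_x$ be the vector field on $M^V$ that moves the nodes of $C$ along $Z$ and fixes the others.
Consider the one-sided derivative of $\lambda$ along $W_x$ at a point $x'$ near $x$. Each segment
inside $C$ contributes at most a constant times its length at $x'$, which tends to zero as
$x' \to x$. The segments leaving $C$ contribute a quantity that tends to $-|F_C|^2$. The other
segments contribute nothing. Hence the derivative is at most $-|F_C|^2/2$ near $x$.

The one-sided derivative of $\lambda$ is a sublinear function of the direction, since each
segment contributes a linear form or a seminorm. A partition of unity therefore yields a smooth
vector field $W$ on $M^V$ with the following properties: it vanishes on the constant maps, the
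derivative of $\lambda$ along $W$ is nonpositive on $X$, and this derivative is at most some
$-a < 0$ on the compact set $X \cap \{\lambda \geq \eta\}$.

Choose $\tau > 0$ so that segments of length at most $\rho/2$ stay shorter than $\rho$ under the
flow of $W$ for time $\tau$. Respacing and then flowing for time $\tau$ takes each $x \in X$ to a
point of length at most $\max(\eta, \lambda(x) - a\tau)$. Finitely many repetitions finish the
proof.
\end{proof}

If we only exclude short flowers, general graphs still contract, at the cost of a constant factor.

\begin{lemma}\label{roses}
If $G$ has rank at most $q$ and $2qL \leq \ell_q(M)$, every family in $\Lambda^{<L}(G)$ contracts
below $2qL$.
\end{lemma}

\begin{proof}
Choose a spanning tree $T$ with root $o$. At most $2q$ edge-ends belong to edges outside $T$. We
define a homotopy $g_t : G \to G$ starting at the identity. Slide a leaf of $T$ other than $o$
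along its edge to its parent. This edge shrinks to a point, and the ends of the edges outside $T$
that sit at the leaf are dragged along. Repeat with the remaining tree until all of $T$ has been
shrunk to $o$.

At each time every point of $G$ is traversed at most $2q$ times, so $f \mapsto f \circ g_t$
multiplies length by at most $2q$. It also fixes constant maps. Finally, $f \circ g_1$ factors
through the rose $G/T$, to which Lemma~\ref{deformation} applies.
\end{proof}

\section{Subgraphs of bounded rank}\label{posets}

The one-skeleton of a $(q+1)$-simplex has rank $q(q+1)/2$. The following fact lets us fill the
simplex without contracting any graph of rank greater than $q$. We write $|\PP|$ for the order
complex of a partially ordered set $\PP$.

\begin{proposition}\label{connectivity}
Let $\Gamma$ be a graph, and let $\PP_q(\Gamma)$ be the set of its subgraphs of rank at most $q$,
ordered by inclusion. Then $|\PP_q(\Gamma)|$ is $q$-connected.
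\end{proposition}

The proof is by deletion and contraction, a standard technique for posets of subgraphs (see, for
example, \cite{Vogtmann}). We repeatedly use that coning off a $k$-connected subcomplex amounts,
up to homotopy, to attaching cells of dimension at least $k+2$.

\begin{lemma}\label{proper}
Let $\Gamma$ be a graph of rank $k$ with at least one edge, and let $\QQ(\Gamma)$ be the set of
its proper subgraphs. Then $|\QQ(\Gamma)|$ is $(k-1)$-connected.
\end{lemma}

\begin{proof}
We argue by induction on the number of edges. If $k = 0$, the lemma only says that $\QQ(\Gamma)$
is not empty. If $\Gamma$ is a single loop, $\QQ(\Gamma)$ is a point. In all other cases $\Gamma$
has at least two edges, and we can choose an edge $e$ such that $\Gamma - e$ is connected.

The subgraph $\Gamma - e$ is a maximal element of $\QQ(\Gamma)$. Let $\QQ'$ be the set of the
other elements. Then $|\QQ(\Gamma)|$ is obtained from $|\QQ'|$ by coning off
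$|\QQ(\Gamma - e)|$.

The elements of $\QQ'$ are exactly the subgraphs that miss some edge other than $e$. Taking images
and preimages under the collapse $\Gamma \to \Gamma/e$ thus defines order-preserving maps
$$
p : \QQ' \to \QQ(\Gamma/e) \quad \text{and} \quad s : \QQ(\Gamma/e) \to \QQ' .
$$
They satisfy $ps(H) = H$ and $sp(G) \supset G$, so they are homotopy equivalences.

If $e$ is not a loop, $\Gamma/e$ has rank $k$ and $\Gamma - e$ has rank $k-1$. By induction,
$|\QQ'|$ is $(k-1)$-connected and $|\QQ(\Gamma - e)|$ is $(k-2)$-connected. The lemma follows in
this case.

If $e$ is a loop, then $\Gamma/e = \Gamma - e$ and $p$ restricts to the identity on
$\QQ(\Gamma - e)$. The inclusion of $|\QQ(\Gamma - e)|$ in $|\QQ'|$ is then a homotopy
equivalence, and $|\QQ(\Gamma)|$ is contractible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{connectivity}]
Add to $\PP_q(\Gamma)$ the subgraphs of rank greater than $q$, one at a time, in order of
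increasing number of edges. When $G$ is added, all its proper subgraphs are already present and no
subgraph containing it is. So this step cones off $|\QQ(G)|$, which is $q$-connected by
Lemma~\ref{proper}. The homotopy groups in degrees at most $q$ therefore never change. The final
poset has the greatest element $\Gamma$ and is contractible.
\end{proof}

\section{Proof of the main theorem}\label{proof}

In this section we prove parts (1) and (2) of Theorem~\ref{main}. Put $\mu = 1$ for part (1) and
$\mu = 2q$ for part (2). If the asserted inequality fails, there are numbers $r > \FR(z)$ and
$A > (4q+2)r$ such that $A \leq \nu_q(M)$ in case (1), or $\mu^{q+2} A \leq \ell_q(M)$ in case
(2). By Lemmas~\ref{deformation} and~\ref{roses}, the following holds in both cases:
\begin{equation}\tag{$*$}
\parbox{4.1in}{If $G$ has rank at most $q$ and $0 \leq m \leq q+1$, every family in
$\Lambda^{<\mu^m A}(G)$ contracts below $\mu^{m+1} A$.}
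\end{equation}
We reach a contradiction in five steps. The first two do not use $(*)$ and will be needed again
in Section~\ref{eights}. Below, $\delta > 0$ is small compared with $r$ and with the tubular
neighborhood of $M$, and $K^{(j)}$ is the $j$-skeleton of a complex $K$.

\begin{point}
There is a finite simplicial complex $K$ that contains a triangulation of $M$ with simplices of
diameter less than $\delta$, and in whose homology $z$ vanishes. There is also a map
$f : K^{(1)} \to M$ that fixes the vertices of $M$ and takes each edge to a minimizing geodesic of
length at most $2r$.
\end{point}

Choose $r'$ with $\FR(z) < r' < r$. Since $z$ bounds a finite chain in the $r'$-neighborhood of
$M$ in $L^\infty(M)$, the inclusion of $M$ in this neighborhood extends to a finite complex
$K \supset M$ in which $z$ vanishes. Subdivide $K$ until the image of each simplex has diameter
less than $\min(\delta, 2r - 2r')$. Send each vertex of $M$ to itself, and each other vertex to a
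point of $M$ within distance $r'$ of its image. Adjacent vertices then go to points at distance at
most $2r$, and we join them by minimizing geodesics.

\begin{point}
There is no map $u : K^{(q+1)} \to M$ whose restriction to $M^{(q)}$ is homotopic to the
inclusion.
\end{point}

Suppose there is one. Since $\pi_j(P_q) = 0$ for $j > q$, the map $\kappa \circ u$ extends to a
map $U : K \to P_q$. For the same reason, the homotopy between $U$ and $\kappa$ on $M^{(q)}$
extends over $M$. Hence $\kappa_* z = U_* z$. This class is zero because $z$ vanishes in $K$,
contrary to the hypothesis.

\medskip
For a simplex $\sigma$ of $K^{(q+1)}$, put $\PP_\sigma = \PP_q(\sigma^{(1)})$. Let $\PP$ be the
union of these sets, ordered by inclusion, and let $Y$ be the $(q+1)$-skeleton of $|\PP|$. A graph
$G \in \PP$ has at most $q+2$ vertices and rank at most $q$, so it has at most $2q+1$ edges.
Therefore $f|_G$ has length less than $A$.

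\begin{point}
There is a map $\psi : K^{(q+1)} \to Y$ such that $\psi(\sigma) \subset |\PP_\sigma|$ for each
simplex $\sigma$.
\end{point}

Send each vertex to itself, regarded as a subgraph, and proceed by induction on the skeleta. Let
$\sigma$ have dimension $j \leq q+1$. Its boundary is already mapped into the $(j-1)$-skeleton of
$|\PP_\sigma|$. By Proposition~\ref{connectivity} and cellular approximation, this map extends to
a map from $\sigma$ into the $j$-skeleton of $|\PP_\sigma|$.

\begin{point}
There is a map $\Phi : Y \to M$ with the following property. For each simplex $\sigma$ of
$M^{(q+1)}$, every point of $\Phi(Y \cap |\PP_\sigma|)$ is the image under $\pi$ of a convex
combination of the vertices of $\sigma$.
\end{point}

An $m$-simplex $\Delta$ of $Y$ is a chain $G_0 \subsetneq \dots \subsetneq G_m$ in $\PP$, with
$m \leq q+1$. We construct maps
$$
h_\Delta : \Delta \times [0,1] \longrightarrow \Lambda^{<\mu^{m+1}A}(G_0)
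$$
that satisfy two conditions for all $s$ and $t$.
\begin{enumerate}
\item[(a)] $h_\Delta(s,0) = f|_{G_0}$, and $h_\Delta(s,1)$ is a constant map.
\item[(b)] If $s$ lies in a face $\Delta'$ of $\Delta$, then $h_\Delta(s,t)$ is the restriction of
$h_{\Delta'}(s,t)$ to $G_0$.
\end{enumerate}
Condition (b) makes sense because the smallest graph in the chain $\Delta'$ contains $G_0$.

We begin with the chains in $\PP_\sigma$ for the simplices $\sigma$ of $M^{(q+1)}$. These form a
subcomplex of $Y$. Choose a vertex $b(G)$ of each graph $G$ that occurs in them, and define, in
barycentric coordinates,
$$
h_\Delta(s,t) = \pi\Big( (1-t)\, f|_{G_0} + t \sum_{i=0}^m s_i\, b(G_i) \Big).
$$
Conditions (a) and (b) hold, and the lengths are at most $2(2q+1)\delta < A$.

The remaining chains are treated by induction on $m$. Conditions (a) and (b) prescribe $h_\Delta$
on
$$
D = (\Delta \times \{0\}) \cup (\partial\Delta \times [0,1]).
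$$
The prescriptions agree on overlaps, by (a) and (b) for the faces of $\Delta$. Restriction to a
subgraph does not increase length, so they define a family in $\Lambda^{<\mu^m A}(G_0)$. The set
$D$ is an $m$-disc, and its boundary $\partial\Delta \times \{1\}$ is sent to constant maps. By
$(*)$, this family contracts below $\mu^{m+1}A$ with the boundary fixed. Such a contraction is an
extension to $\Delta \times [0,1]$ that sends $\Delta \times \{1\}$ to constant maps. This defines
$h_\Delta$.

For $s \in \Delta$, put $\Phi(s) = h_\Delta(s,1) \in M$. By (b) this is a well-defined continuous
map on $Y$, and the explicit formula gives the stated property.

\begin{point}
Conclusion.
\end{point}

Let $u = \Phi \circ \psi : K^{(q+1)} \to M$. By Steps~{\bf 3} and~{\bf 4}, $u$ moves each point of
$M^{(q)}$ by at most a fixed multiple of $\delta$. For small $\delta$ its restriction to $M^{(q)}$
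is therefore homotopic to the inclusion. This contradicts Step~{\bf 2}. \qed

\section{Application to figure eights}\label{eights}

It remains to prove part (3) of Theorem~\ref{main}. For $q = 2$ the extension can be made by hand,
which avoids the loss in Lemma~\ref{roses}.

\begin{proof}[Proof of Theorem~\ref{main}(3)]
Suppose that $\FR(z) < r$ and $12r < L \leq \ell_2(M)$. Take $K$ and $f$ as in Step~{\bf 1}. By
Step~{\bf 2}, it suffices to extend $f$ to $K^{(3)}$ so that it is close to the inclusion on
$M^{(2)}$.

A {\it short disc\/} for a loop $\gamma$ is a null-homotopy of $\gamma$ through free loops of
length less than $L$, regarded as a map of a disc into $M$. By Lemma~\ref{deformation}, every loop
of length less than $L$ has a short disc.

Any two short discs for $\gamma$ are homotopic relative to the boundary. Indeed, together they
form a path in $\Lambda^{<L}(S^1)$ with constant endpoints. By Lemma~\ref{deformation} this path
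deforms, with its endpoints fixed, to a path of constant loops. So the sphere formed by the two
discs is null-homotopic.

The boundary of each triangle of $K$ is mapped to a loop of length at most $6r$. We extend $f$
over the triangle by a short disc. For the triangles of $M$ we use the straight-line contraction
to a vertex followed by $\pi$, so that the extension is close to the inclusion on $M^{(2)}$.

Now let $v_0v_1v_2v_3$ be a tetrahedron of $K$, and let $\gamma$ be the image of the quadrilateral
$v_0v_1v_2v_3v_0$. The quadrilateral cuts the boundary of the tetrahedron into two halves. Each
half consists of two triangles that share a diagonal.

\begin{claim}
On each half, the extension is homotopic relative to the boundary to a short disc for $\gamma$.
\end{claim}

By symmetry we may consider the half with diagonal $v_0v_2$. Let $\Theta$ be the union of the
quadrilateral and this diagonal, and let $R$ be the rose with two edges. Let $j : R \to \Theta$
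send these edges to the loops $v_0v_1v_2v_0$ and $v_0v_2v_3v_0$. Then $f \circ j$ is a pair
$(a,b)$ of loops at one point, of total length at most $12r$.

By Lemma~\ref{deformation}, this pair contracts through pairs $(a_t,b_t)$ of loops with a common
base point and total length less than $L$. The contraction extends $f|_\Theta$ to the mapping cone
$C_j$ of $j$. Since $j$ is a homotopy equivalence, $C_j$ is contractible.

The quadrilateral bounds two discs in $C_j$. The first is the union of the cones over the two
edges of $R$. In $M$ it consists of the short discs $(a_t)$ and $(b_t)$, which are homotopic
relative to their boundaries to the discs chosen for the two triangles.

The second is obtained by growing a back-and-forth path along the diagonal, which turns $\gamma$
into the concatenation $a \cdot b$, and then following $a_t \cdot b_t$. All these loops have
length less than $L$, so in $M$ this is a short disc for $\gamma$. The two discs are homotopic
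relative to the boundary because $C_j$ is contractible. This proves the claim.

Since any two short discs for $\gamma$ are homotopic relative to the boundary, the boundary of the
tetrahedron is mapped to a null-homotopic sphere. Hence $f$ extends to $K^{(3)}$, contradicting
Step~{\bf 2}.
\end{proof}

\end{document}
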